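\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=17cm,textheight=24cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}
\newtheorem{The}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}

\begin{document}

\title{A Classification of Darboux Transformations\\ for Super-Symmetric KP Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all differential Darboux transformations of the Manin--Radul and Jacobian super-symmetric KP hierarchies. They are labelled by a constant operator together with $p$ even and $q$ odd wave functions, where $p$ and $q$ are arbitrary. Each one preserves all even and odd flows with no change of times and is computed from a single super-matrix. Transformations of binary type are shown to be quotients of differential ones.
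\end{abstract}

\section{Introduction}

The KP hierarchy has two standard super-symmetric (SKP) extensions, the one of Manin and Radul \cite{MR} and the Jacobian one of Mulase and Rabin \cite{Mu,Ra}. Both contain odd flows, and these flows are the obstacle to Darboux transformations. Aratyn, Nissimov and Pacheva \cite{ANP} showed that the gauge operator $\varphi D\varphi^{-1}$ does not preserve them. Liu and Ma\~nas \cite{LM} saw that in the Manin--Radul case it only reverses their signs. By applying it twice they obtained a transformation of both hierarchies, whose iterates use $n$ even and $n$ odd wave functions. They also built a binary transformation.

Berezinian formulae for Darboux orbits of constrained SKP hierarchies are given in \cite{ANP2,NP}, adjoint and binary transformations of super KdV in \cite{ST}, and a Darboux covering of the Jacobian hierarchy in \cite{FRZ}. Li, Shemyakova and Voronov \cite{LSV} classified the monic operators that intertwine two monic operators on the superline. To our knowledge, the differential gauge operators used so far for these hierarchies are all monic in $D$. The numbers $p$ and $q$ of even and odd functions in the kernel then satisfy $p-q\in\{0,1\}$.

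Here we remove this restriction and prove that nothing further remains. Any numbers $p,q$ of wave functions with invertible Wro\'nskians generate a transformation of either hierarchy into itself, in the same times (Theorem \ref{main}). Every invertible differential operator that maps wave functions to wave functions arises in this way, whatever its leading coefficient (Theorem \ref{class}). Every transformation of binary type is a quotient of two such operators (Theorem \ref{binary}). For a generic initial solution, the even transformations with $p\ne q$ give solutions that no chain of the transformations of \cite{LM} reaches (Proposition \ref{new}). In general the order of the gauge operator grows with the number of odd times switched on, and we determine exactly when it does not. We also correct the one-step result of \cite{LM}, which fails for the Jacobian hierarchy.

Several of our tools are borrowed. We view $\mathbb{Z}_2$-graded scalar operators as $2\times2$ matrices, as is usual for super Grassmannians \cite{BR}. Darboux matrices with singular leading term are familiar for matrix systems \cite{Ci}. For the ordinary KP hierarchy, Darboux transformations were described geometrically in \cite{HL}. We derive the flows from a uniqueness lemma, in the manner of Krichever \cite{Kr}.

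In \S2 we put both hierarchies in a common form. The construction, the classification and the binary case are in \S3. Two appendices contain the auxiliary proofs.

\section{Super-symmetric KP Hierarchies}

Let $\cA$ be a finite dimensional complex Grassmann algebra. Let $\cR$ be the ring of formal power series over $\cA$ in the even variables $x,t_1,t_2,\dots$ and the odd variables $\tau_1,\tau_2,\dots$. Put $\partial=\partial/\partial x$ and $D=\partial_\theta+\theta\partial$. We write $\cX=\cX_+\oplus\cX_-$ for the algebra of operators $\sum_{n\le n_0}a_nD^n$ with $a_n\in\cR\oplus\theta\cR$, split into the parts $n\geq0$ and $n<0$. A \emph{Sato operator} is an even operator $W=1+\sum_{n\ge1}w_nD^{-n}$. An operator is \emph{constant} if it is a Laurent series in $\partial^{-1}$ with coefficients generated by $\cA$, $\theta$ and $\partial_\theta$. The letter $y$ stands for any time $t_n$ or $\tau_n$, the parity is denoted by $|\cdot|$, and $|_0$ means that all times are set to zero.

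Fix an odd constant operator $A$ with complex coefficients, and put
\[
\tau(\partial)=\sum_{n\ge1}\tau_n\partial^{n-1},\qquad G=1+\tau(\partial)A .
\]
Since $\tau(\partial)^2=0$, we have $G^{-1}=1-\tau(\partial)A$. Set
\[
b_{t_n}=\partial^n,\qquad b_{\tau_n}=(\partial_{\tau_n}G)G^{-1}=\partial^{n-1}\big(A+\tau(\partial)A^2\big).
\]
The hierarchy SKP$(A)$ is the system
\begin{equation}\label{sato}
\partial_yW=-(Wb_yW^{-1})_-W=B_yW-Wb_y,\qquad B_y:=(Wb_yW^{-1})_+ .
\end{equation}
For $A=\partial_\theta$ this is the Jacobian hierarchy. For $A=D$ it is the Manin--Radul hierarchy, because with $D_n=\partial_{\tau_n}-\sum_m\tau_m\partial_{t_{n+m-1}}$ the odd equations become $D_nW=-(WD^{2n-1}W^{-1})_-W$. The hierarchies called SKP$_1$ in \cite{LM} are obtained by replacing $A$ with $-A$.

The operator $\tau(\partial)$ has infinite order, so we adopt the following convention. Every formula is read with $\tau_n=0$ for $n>N$, for each $N$, and an operator is a family of elements of $\cX$ compatible in $N$. It is \emph{bounded} if its order has a bound independent of $N$. Sato operators are bounded, and \eqref{sato} keeps its usual meaning. In the proofs $N$ is fixed, so the ideal $\n\subset\cR$ generated by the odd elements is nilpotent.

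A \emph{wave function} of $W$ is a solution of $\nabla_y\varphi=0$ for all $y$, where
\[
\nabla_y:=\partial_y-B_y=W(\partial_y-b_y)W^{-1}.
\]
The wave functions form a right $\cA$-module. The following standard fact is proved in Appendix A.

\begin{Lem}\label{cauchy}
Every $f\in\cA[[x,\theta]]$ is the initial value $\varphi|_0$ of exactly one wave function $\varphi$.
\end{Lem}

We now identify $f_0+\theta f_1$ with the column $(f_0,f_1)^{\mathrm t}$. Then $\cX$ becomes the algebra of $2\times2$ matrices over $\cR((\partial^{-1}))$, with indices $0,1$ taken mod $2$, and
\[
\theta=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\partial_\theta=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
D=\begin{pmatrix}0&1\\ \partial&0\end{pmatrix},\quad
a_0+\theta a_1=\begin{pmatrix}a_0&0\\a_1&(-1)^{|a_0|}a_0\end{pmatrix}.
\]
From now on, order means order in $\partial$. The subalgebra $\cX_+$ consists of the matrices of differential operators. Comparing coefficients shows that the homogeneous elements of $\cX_-$ are exactly the homogeneous matrices
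\begin{equation}\label{minus}
\begin{pmatrix}0&0\\(-1)^{|a|}a&0\end{pmatrix}+\begin{pmatrix}*&a\\ *&*\end{pmatrix}\partial^{-1}+O(\partial^{-2}).
\end{equation}
Hence the Sato operators are exactly the products
\begin{equation}\label{gV}
W=gV,\qquad V=1+\sum_{l\ge1}v_l\partial^{-l}\ \text{ even},\qquad g=\begin{pmatrix}1&0\\-(v_1)_{01}&1\end{pmatrix},
\end{equation}
and $w_1=(v_1)_{01}-\theta\str v_1$.

The \emph{body} of a matrix or column is its reduction modulo $\n$. The body of an operator of parity $\epsilon$ has entries only in the positions $(i,i+\epsilon)$. We say that the operator has \emph{type} $(p_0|p_1)$ if the entry in column $j$ has order $p_j$ and invertible leading coefficient. A homogeneous constant operator is invertible if and only if it has a type. Multiplication by a Sato operator does not change the type. A monic operator $D^{2n}+\cdots$ has type $(n|n)$, and $D^{2n+1}+\cdots$ has type $(n+1|n)$.

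Let $\varphi_1,\dots,\varphi_p$ be even and $\varphi_{p+1},\dots,\varphi_{p+q}$ odd functions. The body of each has a single component, lying in $\C[[x,t]]$. We call the system \emph{admissible of type} $(p|q)$ if the ordinary Wro\'nskians of the first $p$ bodies and of the last $q$ bodies are both invertible. This depends only on the initial values. We write $p_0=p$ and $p_1=q$. The next lemma is also proved in Appendix A.

\begin{Lem}\label{kernel}
Let $M$ be a homogeneous differential operator of type $(p|q)$ with coefficients in $\cA[[x,\theta]]$. Its kernel in $\cA[[x,\theta]]$ contains an admissible system of type $(p|q)$, and every such system is an $\cA$-basis of the kernel.
\end{Lem}

\section{Darboux Transformations}

Let $W$ solve SKP$(A)$ and let $\hat W$ solve SKP$(\hat A)$. Hats mark the objects attached to $\hat W$. The main case is $\hat A=A$, but allowing $\hat A\neq A$ needs no extra work.

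A \emph{Darboux transformation} from $W$ to $\hat W$ is a homogeneous differential operator $T$, invertible in $\cX$, that maps every wave function of $W$ to a wave function of $\hat W$. The last condition is equivalent to
\begin{equation}\label{int}
\partial_yT=\hat B_yT-(-1)^{|y||T|}TB_y,\qquad\text{that is,}\qquad \hat\nabla_yT=(-1)^{|y||T|}T\nabla_y .
\end{equation}
Indeed, the difference $X$ of the two sides is a differential operator, and $X\varphi=\hat\nabla_y(T\varphi)$ for wave functions $\varphi$. If $X$ kills them all, then by Lemma \ref{cauchy} its part of lowest degree in the times kills $\cA[[x,\theta]]$, so $X=0$.

Equation \eqref{int} makes sense for pseudo-differential operators, and it is stable under composition and inversion. We first solve it.

\begin{Lem}\label{rigid}
An invertible homogeneous operator $T$ satisfies \eqref{int} if and only if $T=\hat WSW^{-1}$, where
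\begin{equation}\label{S}
S=\hat GCG^{-1}=C+\tau(\partial)\big(\hat AC-(-1)^{|C|}CA\big)
\end{equation}
and $C$ is an invertible homogeneous constant operator. If moreover $T|_0$ is differential, so is $T$.
\end{Lem}
\begin{proof}
Put $S=\hat W^{-1}TW$ and $C=\hat G^{-1}SG$. Then \eqref{int} is equivalent to
\begin{equation}\label{Sflow}
\partial_yS=\hat b_yS-(-1)^{|y||S|}Sb_y ,
\end{equation}
and so to $\partial_{\tau_n}C=0$ and $\partial_{t_n}C=[\partial^n,C]$. Constant operators satisfy these equations. Conversely, suppose that the $x$-derivative of $C$ is nonzero, of order $r$. Then $[\partial^n,C]$ has order $r+n-1$, while the order of $\partial_{t_n}C$ is at most that of $C$. This is impossible for large $n$. So $C$ does not depend on $x$, and hence not on the $t_n$.

For the last claim, \eqref{int} gives $\partial_yT_-=(\hat B_yT_-\mp T_-B_y)_-$. If $T_-|_0=0$, induction on the degree in the times gives $T_-=0$.
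\end{proof}

\subsection{Differential Darboux Transformations}

Fix a solution $W$ of SKP$(A)$, an admissible system of wave functions $\varphi_1,\dots,\varphi_{p+q}$ of type $(p|q)$, and a constant operator $C$ of parity $\epsilon$ and the same type. Define $S$ by \eqref{S}. It has the same body as $C$.

\begin{Lem}\label{unique}
Let $X$ be a row of two differential operators with $X\varphi_l=0$ for all $l$ and $XWS^{-1}=O(\partial^{-1})$. Then $X=0$. Likewise, a homogeneous $X\in\cX_+$ with $X\varphi_l=0$ and $XWS^{-1}\in\cX_-$ vanishes. Both statements also hold with all times set to zero.
\end{Lem}
\begin{proof}
Suppose the coefficients of the row $X$ lie in $\n^r$. Modulo $\n^{r+1}$ we may replace $W$, $S$ and the $\varphi_l$ by their bodies. The $j$-th entry of $X$ then has order less than $p_j$ and kills $p_j$ functions with invertible Wro\'nskian. So the coefficients of $X$ lie in $\n^{r+1}$. By induction $X=0$.

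In the matrix case, the upper row of $XWS^{-1}$ is $O(\partial^{-1})$ by \eqref{minus}, so the upper row of $X$ vanishes. Then $a=0$ in \eqref{minus}, and the same argument applies to the lower row.
\end{proof}

Every row $F$ of two pseudo-differential operators can be written uniquely as
\begin{equation}\label{div}
F=F^+W+F^-,\qquad F^+\ \text{differential},\qquad F^-=\sum_{l\ge1}\mu_l(F)\partial^{-l}.
\end{equation}
Here $F^+$ collects the non-negative powers of $\partial$ in $FW^{-1}$, and each $\mu_l(F)$ is a row of two elements of $\cR$. Choose $m\ge1$ with $S^{-1}=O(\partial^{m-1})$, and define the left $\cR$-linear map
\[
\ell(F)=\big(F^+\varphi_1,\dots,F^+\varphi_{p+q};\ \mu_1(F),\dots,\mu_m(F)\big)\in\cR^{p+q+2m}.
\]
With $e_0=(1,0)$ and $e_1=(0,1)$, put
\[
F_{ik}=e_i\partial^{-k}S,\qquad I=\{(i,k):\ i=0,1,\ \ 1\le k\le m+p_{i+\epsilon}\},
\]
and let $\cW$ be the square matrix with rows $\ell(F_a)$, $a\in I$. Give the row $(i,k)$ the parity $i+\epsilon$, the column of $\varphi_l$ the parity $|\varphi_l|$, and the $j$-th column of $\mu_l$ the parity $j$. Then $\cW$ is an even super-matrix of format $(m+p|m+q)$.

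\begin{Lem}
The matrix $\cW$ is invertible.
\end{Lem}
\begin{proof}
It suffices to treat the body, which has one block for each parity $j$. The rows $F_{ik}$ of that block have orders $p_j-1,\dots,-m$ and nonzero constant leading coefficients. The last $m$ of them have $F^+=0$ and $F^-=F$. They vanish in the $\varphi$-columns and form an invertible triangular matrix in the $\mu$-columns. For the first $p_j$ rows, $F^+$ has order $p_j-1,\dots,0$ and the same leading coefficient as $F$. In the $\varphi$-columns they form an invertible triangular matrix times the Wro\'nski matrix.
\end{proof}

We can therefore define coefficients $c_{i,a}\in\cR$ and rows $F_0,F_1$ by
\begin{equation}\label{system}
(c_{i,a})_{a\in I}=-\ell(F_{i0})\,\cW^{-1},\qquad F_i=F_{i0}+\sum_{a\in I}c_{i,a}F_a .
\end{equation}
Thus $\ell(F_i)=0$. Let $F$ and $F^\pm$ be the matrices with rows $F_i$ and $F_i^\pm$.

\begin{The}\label{main}
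There is exactly one differential operator $T$ of parity $\epsilon$ such that
\[
T\varphi_1=\dots=T\varphi_{p+q}=0\qquad\text{and}\qquad \hat W:=TWS^{-1}\ \text{ is a Sato operator.}
\]
It is
\begin{equation}\label{T}
T=\begin{pmatrix}1&0\\-c_{0,(1,1)}&1\end{pmatrix}F^+ .
\end{equation}
The operator $\hat W$ solves SKP$(\hat A)$, and $T$ is a Darboux transformation from $W$ to $\hat W$. In particular, for $\hat A=A$ all even and odd flows are preserved with no change of times.
\end{The}
\begin{proof}
From $\ell(F_i)=0$ we get $F^+\varphi_l=0$ and $F^-=O(\partial^{-m-1})$. Hence
\[
\hat V:=F^+WS^{-1}=FS^{-1}-F^-S^{-1}=1+\hat v_1\partial^{-1}+O(\partial^{-2}),\qquad(\hat v_1)_{ij}=c_{i,(j,1)} .
\]
Since $\cW$ is even, $c_{i,(j,k)}$ has parity $i+j$, so $F$ has parity $\epsilon$ and $\hat V$ is even. By \eqref{gV}, the operator \eqref{T} has the two required properties. Lemma \ref{unique}, applied to the difference of two solutions, gives uniqueness. It follows that the operators obtained for different $N$ are compatible.

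Now put $s=(-1)^{|y|\epsilon}$, $\hat B_y=(\hat W\hat b_y\hat W^{-1})_+$ and
\[
X=\partial_yT+sTB_y-\hat B_yT .
\]
This is a differential operator, and $X\varphi_l=(\partial_y-\hat B_y)(T\varphi_l)=0$. The operator $S$ satisfies \eqref{Sflow}, by \eqref{S}. Differentiating $TW=\hat WS$ and using \eqref{sato} for $W$, we get
\[
(\partial_yT)W+sT(B_yW-Wb_y)=(\partial_y\hat W)S+\hat W(\hat b_yS-sSb_y).
\]
The terms containing $b_y$ cancel, and what is left is
\[
XWS^{-1}=\partial_y\hat W+(\hat W\hat b_y\hat W^{-1})_-\hat W\in\cX_- .
\]
By Lemma \ref{unique}, $X=0$. This proves both \eqref{int} and Sato's equations for $\hat W$. Finally, $T=\hat WSW^{-1}$ is invertible.
\end{proof}

The effect on the first field is governed by the Berezinian of $\cW$, as we show in Appendix B.

\begin{Pro}\label{ber}
We have $\hat w_1|_{\theta=0}=c_{0,(1,1)}$ and
\[
(-1)^\epsilon\,(D\hat w_1)|_{\theta=0}=(Dw_1)|_{\theta=0}+\partial\ln\sdet\cW+\gamma ,
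\]
where $\gamma$ does not depend on $x$.
\end{Pro}

The simplest choice is $C=\diag(\partial^p,\partial^q)$ with $\hat A=A$. Then $m=N+1$ is allowed, and
\[
S=C+\tau(\partial)(\partial^q-\partial^p)\times
\begin{cases}\partial_\theta-\theta\partial&\text{for the Manin--Radul SKP,}\\ \partial_\theta&\text{for the Jacobian SKP.}\end{cases}
\]
For $p=q$ we have $S=\partial^p$, and we recover the iterated transformation of \cite{LM}.

The construction exhausts all Darboux transformations.

\begin{The}\label{class}
Fix $W$ and $\hat A$. Consider the pairs $(K,C)$, where $K$ is the $\cA$-span of an admissible system of wave functions of some type $(p|q)$, and $C$ is a homogeneous constant operator of that type. Theorem \ref{main} defines a bijection from these pairs onto the pairs $(T,\hat W)$ in which $\hat W$ solves SKP$(\hat A)$ and $T$ is a Darboux transformation from $W$ to $\hat W$. The operator $T$ is bounded if and only if
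\begin{equation}\label{bounded}
\hat AC=(-1)^{|C|}CA .
\end{equation}
\end{The}
\begin{proof}
The conditions in Theorem \ref{main} depend only on $K$ and $C$, so the map is well defined.

Let $(T,\hat W)$ be given. By Lemma \ref{rigid}, $T=\hat WSW^{-1}$ for a unique $C$. So $T$ has the type $(p|q)$ of $C$, and $p,q\ge0$ because $T$ is differential. By Lemma \ref{kernel}, the kernel of $T|_0$ has an admissible basis of type $(p|q)$. Extend it to wave functions $\varphi_l$ of $W$. Each $T\varphi_l$ is a wave function of $\hat W$ with initial value zero, so it vanishes by Lemma \ref{cauchy}. Thus $T$ is the operator of Theorem \ref{main}, and the map is onto.

By Lemmas \ref{cauchy} and \ref{kernel}, $K$ must be the module of all wave functions killed by $T$. So the map is one-to-one.

Finally, $T$ is bounded exactly when $S$ is. The coefficient of $\tau_n$ in $S$ is $\partial^{n-1}(\hat AC-(-1)^{|C|}CA)$, which gives \eqref{bounded}.
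\end{proof}

\begin{Cor}\label{cases}
\begin{enumerate}
\item[(i)] For $A=D$ and $\hat A=\pm D$, a bounded Darboux transformation is either even with $p=q$, or odd with $p=q+1$. Both cases occur with $\hat A=D$.
\item[(ii)] For $A=\partial_\theta$ and $\hat A=\pm\partial_\theta$, a bounded Darboux transformation is even and has $p=q$.
\item[(iii)] For $A=\partial_\theta$, $\hat A=\partial_\theta\partial^{p-q}$ and $C=\diag(\partial^p,\partial^q)$, the transformation is bounded for all $p$ and $q$.
\end{enumerate}
\end{Cor}
\begin{proof}
Let $\kappa_j(\partial)$ be the entry in column $j$ of the body of $C$. In case (i), the body of \eqref{bounded} says $\kappa_0=\pm\kappa_1$ for even $C$, and $\kappa_0=\pm\partial\kappa_1$ for odd $C$. Examples with $\hat A=D$ are $C=\partial^q$ and $C=(\partial_\theta-\theta\partial)\partial^q$. In case (ii) it says $\kappa_0=\pm\kappa_1$ for even $C$, and $\diag(\kappa_0,0)=\pm\diag(0,\kappa_0)$ for odd $C$, which is impossible. In case (iii), both sides of \eqref{bounded} equal $\partial_\theta\partial^p$.
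\end{proof}

So the growth of the order cannot be avoided in the remaining cases with $\hat A=\pm A$. Part (iii) says that for the Jacobian hierarchy it can be traded for a shift in the numbering of the odd flows. For $q\ge p$, setting $\tau_1=\dots=\tau_{q-p}=0$ in $\hat W$ and renumbering the other odd times gives a solution of the full Jacobian hierarchy.

We now look at three special cases.

\medskip\noindent\emph{The elementary transformation.}
Let $\varphi$ be an even invertible wave function, $C=D$ and $\hat A=-DAD^{-1}$. Then $S=D$, and uniqueness gives $T=T_\varphi:=\varphi D\varphi^{-1}$. For $A=D$ we get $\hat A=-D$, the sign reversal of \cite{LM}. For $A=\partial_\theta$, however, $\hat A=-\theta\partial$.

Theorem 1 of \cite{LM} (arXiv version) asserts the sign reversal for the Jacobian hierarchy too. Its proof commutes $\partial_\theta$ with $D$, and the statement is false. To see this, take $W=1$ and $\varphi=\xi:=1+x+t_1$. For an operator $1+wD^{-1}$ one has
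\[
(\partial_\theta+w)(1+wD^{-1})-(1+wD^{-1})\partial_\theta=(\partial_\theta w)D^{-1},
\]
so the first odd flow of SKP$(\pm\partial_\theta)$ reads $\partial_{\tau_1}w=\pm\partial_\theta w$. The operator $T_\varphi D^{-1}=1-\theta\xi^{-1}D^{-1}$ violates it for both signs. The two-step theorem of \cite{LM} is not affected.

Theorem \ref{main} repairs the one-step result. With $\hat A=A=\partial_\theta$ and $C=D$ we have $S=D+\tau(\partial)\partial$. In the example,
\[
\hat W=1-\frac{\theta+\tau_1}{\xi}D^{-1},\qquad
T=\hat WS=D+\tau(\partial)\partial-\frac{\theta+\tau_1}{\xi}\big(1-\tau(\partial)D\big),
\]
and one checks directly that $T\xi=0$.

\medskip\noindent\emph{A reflection.}
Transformations of type $(0|0)$ use no wave function, and we call them \emph{seedless}. Their body is an invertible matrix of functions, so their inverses are again differential. An odd example comes from $C=\Gamma:=\theta+\partial_\theta$ and $\hat A=-\Gamma A\Gamma$. Here $S=\Gamma$ and $\Gamma^2=1$, and in the notation \eqref{gV},
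\[
\hat V=\Gamma V\Gamma,\qquad T=\Lambda:=\hat g\,\Gamma g^{-1}.
\]

\medskip\noindent\emph{From Manin--Radul to Jacobian.}
Take $A=D$, $\hat A=\partial_\theta$ and $C=1$, so that $S=1-\tau(\partial)\theta\partial$. The resulting seedless transformation sends a Manin--Radul solution to the Jacobian solution with the same initial value. That the two sets of solutions correspond in this way follows from \cite{Mu88,Mu}. Formula \eqref{T} gives the correspondence explicitly.

\medskip
The division argument of \cite{LSV} now extends to all types.

\begin{Cor}\label{factor}
A Darboux transformation of type $(p|q)$ is a product of $p+q$ elementary transformations and of seedless ones. The intermediate solutions belong to hierarchies of the form SKP$(A')$.
\end{Cor}
\begin{proof}
We use induction on $p+q$. If $p=0<q$, replace $T$ by $T\Lambda^{-1}$, which has type $(q|0)$. If $p>0$, then $K$ contains an even invertible $\varphi$, by admissibility. Divide to get $T=T'T_\varphi+r$, with $T'$ differential and $r$ a function. Applying this to $\varphi$ gives $r=0$. So $T'=TT_\varphi^{-1}$ satisfies \eqref{int} and is a Darboux transformation. Its constant operator is $CD^{-1}$, of type $(q|p-1)$.
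\end{proof}

The transformations also pass to the reductions of KdV type.

\begin{Cor}
If $L=W\partial^rW^{-1}$ is a differential operator and $LK\subset K$, then $\hat L=\hat W\partial^r\hat W^{-1}$ is a differential operator and $TL=\hat LT$.
\end{Cor}
\begin{proof}
The relation $TL=\hat LT$ holds because $\partial^r$ commutes with $S$. The operator $X=\hat L_-T=TL-\hat L_+T$ is differential and kills $K$. Moreover $XWS^{-1}=\hat L_-\hat W\in\cX_-$. By Lemma \ref{unique}, $\hat L_-=0$.
\end{proof}

For $p-q\notin\{0,1\}$ these intertwining operators lie outside the class treated in \cite{LSV}.

\subsection{Binary Darboux Transformations}

We say that an invertible homogeneous solution $T$ of \eqref{int} is of \emph{binary type} if
\[
T|_0=T_0+\sum_{a=1}^rf_aD^{-1}h_a ,
\]
with $T_0$ differential and $f_a,h_a\in\cA[[x,\theta]]$ arbitrary. This covers the binary transformation of \cite{LM} and its iterates, the inverses $T_\varphi^{-1}$, and the analogous operators with other parities. For this class we give a factorization rather than one closed formula.

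\begin{The}\label{binary}
Every transformation of binary type from $W$ to $\hat W$ has the form $T=T_2^{-1}T_1$. Here $T_1$ is a Darboux transformation from $W$ to a solution $W'$ of SKP$(\hat A)$, and $T_2$ is a monic Darboux transformation of some type $(n|n)$ from $\hat W$ to $W'$. Consequently, all transformations of binary type are generated by the elementary transformations, their inverses and the seedless ones.
\end{The}
\begin{proof}
Expand the $f_a$ in $\theta$ and in a basis of $\cA$. The resulting series span a finite dimensional subspace of $\C[[x]]$. By adding monomials we enlarge it to a space with a basis whose orders of vanishing are $0,1,\dots,n-1$. The Wro\'nskian of this basis is invertible, so the space is killed by some $M=\partial^n+\dots\in\C[[x]][\partial]$. Since $M$ kills $f_a$, the operator product $Mf_a$ is right divisible by $D$. Hence $M\,T|_0$ is differential.

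Extend an admissible basis of $\ker M$ to wave functions of $\hat W$. Apply Theorem \ref{main} to $\hat W$, within SKP$(\hat A)$, with $C=S=\partial^n$. We obtain a solution $W'$ and a monic transformation $T_2=W'\partial^n\hat W^{-1}$. The operator $M\hat W|_0\partial^{-n}$ is a Sato operator, so Lemma \ref{unique} gives $T_2|_0=M$.

Thus $T_1=T_2T$ satisfies \eqref{int} and is differential at time zero. By Lemma \ref{rigid} it is differential. The last claim follows from Corollary \ref{factor}.
\end{proof}

It remains to see that the new transformations give new solutions. A finite chain of the transformations of \cite{LM}, their inverses and reversals of the odd times changes the initial value by
\begin{equation}\label{old}
W|_0\longmapsto T'\,W|_0\,D^{-r},\qquad r\in\mathbb Z,
\end{equation}
where $T'$ is a product of monic differential operators and their inverses. For the binary steps this follows from the preceding proof.

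Write the body of $W|_0$ as $\diag(W_0,W_1)$, with $W_i=1+\sum_nu_{i,n}\partial^{-n}$. Call $W$ \emph{generic} if the series $u_{i,n}$ are differentially algebraically independent over $\C$. Generic solutions exist for both hierarchies. Indeed, every Sato operator over $\cA[[x,\theta]]$ is the initial value of a solution \cite{Mu88,Mu}, and the Taylor coefficients of the $u_{i,n}$ may be chosen algebraically independent over $\mathbb Q$.

\begin{Pro}\label{new}
Let $W$ be generic, and let $\hat W$ be given by Theorem \ref{main} with $C$ even and $p\ne q$. Then $\hat W|_0$ is not of the form \eqref{old}.
\end{Pro}
\begin{proof}
Otherwise, at time zero, $T'^{-1}T=WD^{-r}CW^{-1}$. All coefficients of the body of the left side lie in a differential field generated over $\C$ by finitely many series.

The body of the right side has an entry $W_i\kappa(\partial)W_j^{-1}$, where $\kappa=\kappa_*\partial^k+\cdots$ is constant and $\kappa_*\neq0$. If $r$ is odd, then $i\ne j$. If $r$ is even, then $i=j$, and we can choose the entry with $k\ne0$ because $p\ne q$. In the first case the coefficient of $\partial^{k-n}$ is $\kappa_*(u_{i,n}-u_{j,n})$. In the second case the coefficient of $\partial^{k-n-1}$ is $-k\kappa_*(u_{i,n})_x$. Both statements hold up to differential polynomials in the $u_{0,n'},u_{1,n'}$ with $n'<n$.

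So infinitely many coefficients are differentially independent. This is impossible in a finitely generated differential field.
\end{proof}

\section*{Appendix A: Proofs of Lemmas \ref{cauchy} and \ref{kernel}}

We begin with Lemma \ref{cauchy}. The operators $\nabla_y$ super-commute, since they are the conjugates by $WG$ of $\partial_{t_n}-\partial^n$ and $\partial_{\tau_n}$. Put $E=\sum_yy\nabla_y$. On terms of degree $d$ in the times, $E$ acts as multiplication by $d$ plus terms of higher degree. So $E\varphi=0$ has exactly one solution with $\varphi|_0=f$, and every wave function satisfies this equation. Conversely, $\nabla_yE=(E+1)\nabla_y$ and $E+1$ is injective, so $E\varphi=0$ implies $\nabla_y\varphi=0$.

For Lemma \ref{kernel}, write $M=M_b+M_s$, where $M_b$ is the body and $M_s$ has coefficients in $\n$. The two entries of $M_b$ are ordinary differential operators over $\C[[x]]$ with invertible leading coefficients. So $\ker M_b$ is a free $\cA$-module with an admissible basis, formed by their fundamental systems of solutions. Solving with zero Cauchy data gives a right inverse $J$ of $M_b$, and
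\[
M=M_b(1+JM_s).
\]
The map $1+JM_s$ is even, $\cA$-linear and equal to the identity modulo $\n$, hence invertible. Its inverse carries the above basis to an admissible basis of $\ker M$. Any other admissible system of type $(p|q)$ in $\ker M$ differs from this one by a matrix over $\cA$ with invertible body, so it is also a basis.

\section*{Appendix B: Proof of Proposition \ref{ber}}

The formula for $\hat w_1|_{\theta=0}$ follows from \eqref{gV} and $(\hat v_1)_{ij}=c_{i,(j,1)}$. For the second formula, a prime denotes the $x$-derivative of coefficients. Multiply \eqref{div} by $\partial$ on the left and use $\mu_1=\mu_1g^{-1}W-\sum_l\mu_1v_l\partial^{-l}$. This gives
\[
(\partial F)^+=\partial F^++\mu_1g^{-1},\qquad \mu_l(\partial F)=\mu_l'+\mu_{l+1}-\mu_1v_l ,
\]
where $\mu_l=\mu_l(F)$. Therefore
\[
\ell(\partial F)=\ell(F)'+\ell(F)\mathcal N+\big(0,\dots,0,\mu_{m+1}(F)\big).
\]
The even matrix $\mathcal N$ does not depend on $F$. Its only nonzero diagonal block is $-v_1$, in the position $(\mu_1,\mu_1)$.

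We apply this to the rows $F_{ik}$, for which $\partial F_{ik}=F_{i,k-1}$. By \eqref{system}, the matrix with rows $\ell(F_{i,k-1})$ is $\mathcal M\cW$, where the only nonzero diagonal entries of $\mathcal M$ are $-c_{i,(i,1)}$, in the rows $(i,1)$. Hence
\[
\mathcal M\cW=\cW'+\cW\mathcal N+\mathcal E,\qquad \str\mathcal M=-(-1)^\epsilon\str\hat v_1,\qquad\str\mathcal N=-\str v_1,
\]
where $\mathcal E$ has rows $(0,\dots,0,\mu_{m+1}(F_a))$. Since $\partial\ln\sdet\cW=\str(\cW^{-1}\cW')$, we obtain
\[
\partial\ln\sdet\cW=-(-1)^\epsilon\str\hat v_1+\str v_1-\gamma,\qquad\gamma:=\str(\cW^{-1}\mathcal E).
\]
As $(Dw_1)|_{\theta=0}=-\str v_1$, this is the stated formula.

It remains to show $\gamma'=0$. Let $\Phi_i$ be the $\cR$-linear combination of the $F_a$, $a\in I$, with $\ell(\Phi_i)=(0,\dots,0,e_i)$. Then
\[
\gamma=\mu_{m+1}(\Phi_0)_0-\mu_{m+1}(\Phi_1)_1 .
\]
The row $\Phi_i^+$ kills every $\varphi_l$. Since $\Phi_i^-=O(\partial^{-m})$, we also have
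\[
\Phi_i^+WS^{-1}=\Phi_iS^{-1}-\Phi_i^-S^{-1}=O(\partial^{-1}).
\]
By Lemma \ref{unique}, $\Phi_i^+=0$, so $\Phi_i=e_i\partial^{-m}+\mu_{m+1}(\Phi_i)\partial^{-m-1}+\cdots$. The $F_a$ do not depend on $x$, so $\Phi_i'$ is again a combination of them. It is $O(\partial^{-m-1})$, so $\ell(\Phi_i')=0$. As $\cW$ is invertible, $\Phi_i'=0$, and hence $\gamma'=0$.

\end{document}
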